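\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremE}{Theorem E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\id}{\mathrm{id}}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title{\bf Short proofs of the Lyapunov decomposition and local rigidity for discrete Heisenberg group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Hu, Shi and Wang on actions of the discrete Heisenberg group $\HH$: the joint Lyapunov decomposition of the tangent space, and the smooth local rigidity of ergodic higher rank actions by toral automorphisms. The first follows by integrating a subadditive cocycle to a length function on $\HH$. For the second, we read the approximate conjugacy of the KAM scheme from the low Fourier modes of one long iterate of the perturbation. A path in the Cayley graph then replaces the analysis of obstructions and the projection onto twisted cocycles.
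\end{abstract}

\section{Introduction}

Higher rank abelian actions have a well developed ergodic theory and strong rigidity properties. Hu \cite{Hu} constructed a joint Lyapunov decomposition for commuting diffeomorphisms. Damjanovi\'c and Katok \cite{DK} proved, by a KAM scheme, that higher rank abelian actions by ergodic toral automorphisms are locally rigid. Hu, Shi and Wang \cite{HSW} extended both results to the discrete Heisenberg group $\HH$. These extensions are Theorems A and E of their paper, and we keep their letters. We reprove both at full strength, using no result of \cite{Hu}, \cite{DK} or \cite{HSW}. Theorems B--D of \cite{HSW}, on Anosov actions, are not treated here.

The proof of Theorem A has one ingredient beyond the theorems of Oseledets and Kingman. The mean deviation of the derivative from its predicted growth is a length function on $\HH$. It is sublinear along two generators, and a commutator identity makes it sublinear along every element.

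Our main concern is Theorem E. The proof in \cite{HSW} identifies the obstructions to solving the linearized equation for one generator and places them at minimal points of dual orbits. It expresses them as triple series in the defects of the three group relations, and bounds the series in every $C^r$ norm by choosing a suitable half-space for each frequency. The iteration is then taken from \cite{DK}.

We need none of these series. The iteration requires the error only in $C^0$, and it tolerates the loss of a fixed power of the frequency cutoff $t$. We can therefore work with group elements of length $O(\log t)$, on which the perturbation itself is a cocycle up to a quadratic error. Its low Fourier modes hardly change along an edge of the Cayley graph that is far from the center of $\HH$. Their common value is the approximate conjugacy, and it serves all generators at once. Noncommutativity only makes the paths a little longer.

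Wang \cite{W} extended Theorem E to all finitely generated nilpotent groups by developing the method of obstructions further. The preprint \cite{SY} of Spatzier and Yang combines KAM with exponential mixing for commuting automorphisms of nilmanifolds. Several of our ingredients are borrowed. The iteration is the one of Moser \cite{Mo} and \cite{DK}. The lower bound for dual orbits comes from Katznelson \cite{Ka} and \cite[Lemma 4.3]{DK}, and the choice between forward and backward sums is also made in \cite{DK}. Our path argument is a finite, nonlinear form of the higher rank trick of Katok and Spatzier \cite{KS}; paths avoiding a large ball are used similarly for cocycles over shifts in \cite{CJ}. The use of distortion to bound derivatives is familiar from \cite{Po,FH}.

Section~\ref{S1} contains the statements. Theorem A is proved in Section~\ref{S2} and Theorem E in Section~\ref{S3}. The two proofs are independent.

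\section{Background and statement of results}\label{S1}

The group $\HH$ has generators $a,b,z$ and relations
\begin{equation}\label{rel}
az=za,\qquad bz=zb,\qquad ab=baz.
\end{equation}
Each element has a unique form $\gamma=a^ib^jz^k$, and $\gamma\mapsto(i,j)$ is a homomorphism onto $\ZZ^2$. Put $\rho(\gamma)=\max(|i|,|j|)$. Let $|\gamma|$ be the word length with respect to $S=\{a^{\pm1},b^{\pm1},z^{\pm1}\}$.

With $[x,y]=x^{-1}y^{-1}xy$ we have $[a^p,b^q]=z^{pq}$. Every $m\ge0$ can be written as $p^2+q$ with $0\le q\le 2p$, and then
\begin{equation}\label{dist}
z^m=[a^p,b^p]\,[a^q,b].
\end{equation}
In particular $|z^m|=O(\sqrt{|m|})$.

\subsection{Lyapunov exponents}

Let $\alpha$ be an action of $\HH$ by $C^1$ diffeomorphisms of a compact Riemannian manifold $M$, and put $f=\alpha(a)$, $g=\alpha(b)$, $h=\alpha(z)$. Denote by $\mathcal M(M,\alpha)$ the set of $\alpha$-invariant Borel probability measures. The distinct Lyapunov exponents of a diffeomorphism $\phi$ at $x$ are $\lambda_1(x,\phi)>\lambda_2(x,\phi)>\cdots$.

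\begin{theoremA}
There is an $\HH$-invariant Borel set $\Gamma$, of full measure for every $\mu\in\mathcal M(M,\alpha)$, on which the tangent space splits as $T_xM=\bigoplus_{i,j}E_{ij}(x)$ with
\[
\lim_{n\to\infty}\frac1n\log\norm{D(f^sg^th^r)^n_xu}=s\lambda_i(x,f)+t\lambda_j(x,g)
\]
for all $0\ne u\in E_{ij}(x)$ and all $s,t,r\in\ZZ$.
\end{theoremA}

\subsection{Local rigidity}

An action $\alpha:\HH\to GL(N,\ZZ)$ by automorphisms of $\TT^N$ is \emph{ergodic of higher rank} if there are $h_1,h_2\in\HH$ such that $\alpha(h_1^ih_2^j)$ is ergodic for every $(i,j)\ne(0,0)$. Recall that a toral automorphism is ergodic exactly when none of its eigenvalues is a root of unity.

\begin{theoremE}
Let $\alpha$ be an ergodic higher rank action of $\HH$ by automorphisms of $\TT^N$. Then $\alpha$ is $C^{\infty,l,\infty}$ locally rigid for some $l=l(\alpha)$. That is, for every $C^\infty$ action $\widetilde\alpha$ sufficiently $C^l$ close to $\alpha$ on a finite generating set, there is a $C^\infty$ diffeomorphism $T$ of $\TT^N$ with
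\[
T\circ\widetilde\alpha(\gamma)=\alpha(\gamma)\circ T\qquad\text{for all }\gamma\in\HH.
\]
Moreover, for each $r\ge1$, $T\to\id$ in $C^r$ as such actions $\widetilde\alpha$ tend to $\alpha$ in $C^{4r}$.
\end{theoremE}

\section{Lyapunov exponents: Proof of Theorem A}\label{S2}

We use Oseledets' theorem in the following form (see \cite{BP}). A $C^1$ diffeomorphism $\phi$ of $M$ has a Borel set of \emph{regular} points, of full measure for every $\phi$-invariant probability. On this set there is a measurable splitting $T_xM=\bigoplus_iE_i(x,\phi)$ such that $\frac1n\log\norm{D\phi^n_xu}\to\lambda_i(x,\phi)$ as $n\to\pm\infty$, uniformly over unit vectors $u\in E_i(x,\phi)$. This two-sided limit characterizes the nonzero vectors of $E_i(x,\phi)$. The same statement holds almost everywhere for the restriction of $D\phi$ to an invariant measurable subbundle.

Write $\gamma x$ for $\alpha(\gamma)x$ and $D\gamma_x$ for $D\alpha(\gamma)_x$. Let $\Gamma_0$ be the set of points whose whole $\HH$-orbit is regular for both $f$ and $g$.

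\begin{lemma}\label{LA}
On $\Gamma_0$, the exponents and the Oseledets spaces of $f$ and of $g$ are $\HH$-invariant.
\end{lemma}

\begin{proof}
Given $\gamma$, there is $k\in\ZZ$ with $a^n\gamma=z^{kn}\gamma a^n$ for all $n$. Since $|z^{kn}\gamma|=O(\sqrt{|n|})$, for $u\neq0$ we get
\[
\log\norm{Df^n_{\gamma x}D\gamma_xu}=\log\norm{Df^n_xu}+O(\sqrt{|n|})\qquad(n\to\pm\infty).
\]
So $D\gamma_x$ preserves the two-sided exponents of $f$. The argument for $g$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem A]
Put $E_{ij}(x)=E_i(x,f)\cap E_j(x,g)$. Let $\Gamma_1\subset\Gamma_0$ be the invariant Borel set on which $T_xM=\bigoplus E_{ij}(x)$. Fix $\mu\in\mathcal M(M,\alpha)$. By Lemma~\ref{LA}, Oseledets' theorem applies to $Dg$ on each bundle $E_i(\cdot,f)$, so $\mu(\Gamma_1)=1$.

For $x\in\Gamma_1$ and $\gamma=a^sb^tz^r$ define
\[
\beta(\gamma,x)=\max_{i,j}\ \max_{u\in E_{ij}(x),\,\norm u=1}
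\bigl|\log\norm{D\gamma_xu}-s\lambda_i(x,f)-t\lambda_j(x,g)\bigr|,
\]
where zero spaces are omitted. Then $\beta(\gamma,x)=O(|\gamma|)$ uniformly in $x$. Since $\gamma\mapsto(s,t)$ is a homomorphism, Lemma~\ref{LA} gives
\[
\beta(\gamma\gamma',x)\le\beta(\gamma,\gamma'x)+\beta(\gamma',x),\qquad
\beta(\gamma^{-1},\gamma x)=\beta(\gamma,x).
\]
Hence $\ell(\gamma)=\int\beta(\gamma,x)\,d\mu(x)$ is subadditive and $\ell(\gamma^{-1})=\ell(\gamma)$.

By Oseledets' theorem and bounded convergence, $\ell(a^n)$ and $\ell(b^n)$ are $o(|n|)$. Then \eqref{dist} gives $\ell(z^m)=o(\sqrt{|m|})$. As $\gamma^n=a^{sn}b^{tn}z^{m}$ with $m=O(n^2)$, we obtain $\ell(\gamma^n)=o(n)$ for every $\gamma$. By Kingman's subadditive ergodic theorem \cite{Ki}, $\beta(\gamma^n,x)/n$ converges almost everywhere to a nonnegative function with integral $\lim\ell(\gamma^n)/n=0$.

Let $\Gamma$ consist of the $x\in\Gamma_1$ such that $\beta(\gamma^n,y)/n\to0$ for all $\gamma\in\HH$ and all $y\in\HH x$. This set is invariant, Borel and independent of $\mu$. It has full measure, and the required limit holds on it.
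\end{proof}

\section{Smooth rigidity: Proof of Theorem E}\label{S3}

\subsection{Setting and notation}

Write $\bar\gamma$ for the matrix $\alpha(\gamma)$. Constants $C\ge 1$ depend only on $\alpha$, and constants $C_r$ only on $\alpha$ and the integer $r\ge0$. Both may change from line to line.

For a smooth $\ZZ^N$-periodic map $v:\RR^N\to\RR^N$, put $\norm v_r=\max_{k\le r}\sup\norm{D^kv}$. Its Fourier coefficients satisfy $|\hat v(n)|\le\norm v_0$, and $|\hat v(n)|\le C_r|n|^{-r}\norm v_r$ for $n\ne0$. Define
\[
\gamma^*v=\bar\gamma^{-1}\,v\circ\bar\gamma,\qquad \gamma\cdot n=(\bar\gamma^{\mathsf T})^{-1}n,
\qquad\text{so that}\qquad
\widehat{\gamma^*v}(n)=\bar\gamma^{-1}\hat v(\gamma\cdot n).
\]

Let $\widetilde\alpha$ be close to $\alpha$. Lift $\widetilde\alpha(a),\widetilde\alpha(b),\widetilde\alpha(z)$ to maps of $\RR^N$ close to $\bar a,\bar b,\bar z$. The lifts satisfy \eqref{rel} up to integer translations, which are small and therefore zero. We obtain an action of $\HH$ on $\RR^N$ of the form
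\begin{equation}\label{form}
F_\gamma=\bar\gamma\circ(\id+c_\gamma),\qquad c_\gamma\text{ smooth and periodic}.
\end{equation}
For any action of this form put $\e_r=\max_{s\in S}\norm{c_s}_r$. For $l\geq1$, closeness in $C^l$ on any finite generating set makes $\e_l$ small.

\begin{lemma}\label{Lcoc}
If $\e_1\le1$, then for all $\gamma,\gamma'\in\HH$,
\[
\norm{c_{\gamma\gamma'}-c_{\gamma'}-\gamma'^*c_\gamma}_0\le C^{|\gamma|+|\gamma'|}\e_0\e_1.
\]
\end{lemma}

\begin{proof}
The identity $F_{\gamma\gamma'}=F_\gamma\circ F_{\gamma'}$ reads
\[
c_{\gamma\gamma'}=c_{\gamma'}+\bar\gamma'^{-1}c_\gamma\circ F_{\gamma'}.
\]
Take $\gamma\in S$ and use $\norm{DF_{\gamma'}}\le C^{|\gamma'|}$. Induction on word length gives $\norm{c_\gamma}_i\le C^{|\gamma|}\e_i$ for all $\gamma\in\HH$ and $i=0,1$. Now apply the mean value theorem to $c_\gamma\circ F_{\gamma'}-c_\gamma\circ\bar\gamma'$, using $F_{\gamma'}-\bar\gamma'=\bar\gamma'c_{\gamma'}$.
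\end{proof}

\subsection{Growth of dual orbits}

The higher rank hypothesis is used only in the next lemma.

\begin{lemma}\label{Lgrow}
There is $\tau>0$ such that $|\gamma\cdot n|\ge C^{-1}e^{\tau\rho(\gamma)}|n|^{-N}$ for all $\gamma\in\HH$ and $0\ne n\in\ZZ^N$. In particular, $1$ is not an eigenvalue of $\bar a$.
\end{lemma}

\begin{proof}
By \eqref{dist}, $\norm{\bar z^k}\le C^{\sqrt k}$ for $k\geq1$, so the eigenvalues of $\bar z$ have modulus at most $1$. By Kronecker's theorem they are roots of unity, so $\bar z^m$ is unipotent for some $m\ge1$. The subgroup $\HH_0=\langle a^m,b\rangle$ has finite index and commutator subgroup $\langle z^m\rangle$. It suffices to prove the estimate for $\gamma\in\HH_0$, since left multiplication by finitely many coset representatives only changes $C$.

Fix a flag $0=V_0\subset\dots\subset V_k=\QQ^N$ with irreducible quotients for the dual action of $\HH_0$. Consider one quotient $W=V_i/V_{i-1}$. The fixed space in $W$ of the central unipotent element $z^m$ is nonzero and invariant, so it is all of $W$. Thus $\HH_0$ acts on $W$ by commuting operators. By irreducibility these generate a number field $\mathbb F$, over which $W$ has dimension one. Identify $W$ with $\mathbb F$, scaled so that the image of $V_i\cap\ZZ^N$ consists of algebraic integers. Then $\gamma\in\HH_0$ acts as multiplication by a unit $\chi(\gamma)$, whose conjugates are eigenvalues of $(\bar\gamma^{\mathsf T})^{-1}$.

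Let $\iota$ range over the embeddings $\mathbb F\to\CC$. The map $\xi\mapsto(\log|\iota\xi|)_\iota$ sends the units to a discrete subgroup of the hyperplane where the coordinates sum to zero, and its kernel consists of the roots of unity. Choose $q\geq1$ with $h_1^q,h_2^q\in\HH_0$. By ergodicity, $\chi(h_1^q)$ and $\chi(h_2^q)$ are multiplicatively independent modulo roots of unity. So $\gamma\mapsto(\log|\iota\chi(\gamma)|)_\iota$ maps $\HH_0/\langle z^m\rangle\cong m\ZZ\times\ZZ$ onto a discrete group of rank two. It therefore extends to an injective linear map of $\RR^2$ into that hyperplane. Hence, for some $\tau>0$,
\[
\max_\iota|\iota\chi(\gamma)|\ge e^{\tau\rho(\gamma)}\qquad(\gamma\in\HH_0).
\]

Now let $n\in V_i\setminus V_{i-1}$ be an integer vector, with image $x\ne0$ in $\mathbb F$. By linearity, $|\iota x|\le C|n|$ and $|\iota\chi(\gamma)|\,|\iota x|\le C|\gamma\cdot n|$ for all $\iota$. Since $\prod_\iota|\iota x|\ge1$, the first inequality gives $|\iota x|\ge(C|n|)^{-N}$ for all $\iota$. The second then gives the estimate for this $n$. Take the worst constants over the finitely many $i$.

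Finally, if $1$ were an eigenvalue of $\bar a$, then $a$ would fix some $0\ne n\in\ZZ^N$. This contradicts the estimate for $\gamma=a^j$ with $j$ large.
\end{proof}

\begin{lemma}\label{Lray}
For each $0\neq n\in\ZZ^N$ one can choose $w=w(n)\in\{a,a^{-1}\}$, with $w(-n)=w(n)$, such that $|w^k\cdot n|\ge C^{-1}(1+k)^{-N}|n|$ for all $k\ge0$.
\end{lemma}

\begin{proof}
Write $n=n^++n^-$ along the generalized eigenspaces of the dual matrix of $a$ with eigenvalues of modulus $\ge1$ and $<1$, respectively. The Jordan form gives $|n^\pm|\le C(1+k)^N|a^{\pm k}\cdot n^\pm|\le C(1+k)^N|a^{\pm k}\cdot n|$. Take $w=a$ if $|n^+|\ge|n^-|$, and $w=a^{-1}$ otherwise.
\end{proof}

\subsection{Construction of the approximate conjugacy}

\begin{proposition}\label{Pmain}
There is an integer $\sigma=\sigma(\alpha)\ge N$ with the following property. For every action \eqref{form} with $\e_1\le1$ and every $t\ge2$, there is a trigonometric polynomial $u:\TT^N\to\RR^N$ such that
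\begin{align}
\norm u_r&\le C_rt^\sigma\e_r&&(r\ge0),\label{u1}\\
\norm{c_s+s^*u-u}_0&\le C_rt^\sigma(\e_0\e_1+t^{-r}\e_r)&&(r>N,\ s\in S).\label{u2}
\end{align}
\end{proposition}

\begin{proof}
Fix $\Lambda\ge1$ such that $\Lambda^{-1}|n|\le|s\cdot n|\le\Lambda|n|$ for all $s\in S$ and all $n$. Put $L=\lceil K\log t\rceil$. By Lemma~\ref{Lgrow}, we can choose $K=K(\alpha)$ so large that
\begin{equation}\label{escape}
|\gamma\cdot n|\ge t\qquad\text{whenever }\rho(\gamma)\ge L\text{ and }0<|n|\le\Lambda^2t.
\end{equation}

Write $X\approx Y$ if
\[
|X-Y|\le C_rt^{p}(\e_0\e_1+t^{-r}\e_r)\qquad\text{for all }r\geq 0,
\]
with an exponent $p$ that depends only on $\alpha$. Since $C^L$ is bounded by a fixed power of $t$, we may multiply such relations by matrices of norm at most $C^L$, and add up to $C^L$ of them. Lemma~\ref{Lcoc} gives
\begin{equation}\label{edge}
\hat c_{\gamma\gamma'}(n)\approx\hat c_{\gamma'}(n)+\bar\gamma'^{-1}\hat c_\gamma(\gamma'\cdot n)
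\qquad(|\gamma|,|\gamma'|\le4L,\ n\in\ZZ^N).
\end{equation}

\smallskip\noindent\textbf{Step 1}. \emph{Low modes are almost constant far from the center.}

We claim that
\begin{equation}\label{const}
\hat c_{a^{-L}}(n)\approx\hat c_{a^L}(n)\approx\hat c_{a^Ls}(n)\qquad(0<|n|\le\Lambda^2t,\ s\in S).
\end{equation}
Call $\gamma$ \emph{far} if $\rho(\gamma)\ge L$ and $|\gamma|\le4L$. If $\gamma$ is far and $s\in S$, then \eqref{edge} and \eqref{escape} give
\[
\hat c_{s\gamma}(n)-\hat c_\gamma(n)\approx\bar\gamma^{-1}\hat c_s(\gamma\cdot n)\approx0,
\]
because $|\hat c_s(\gamma\cdot n)|\le C_rt^{-r}\e_r$. So it suffices to connect the elements in \eqref{const} by $O(L^2)$ steps $\gamma\to s\gamma$, each starting at a far element.

If $s=a^{\pm1}$ or $z^{\pm1}$, then $a^Ls=sa^L$ is one step from $a^L$. The element $a^Lb^{\pm1}=z^{\pm L}b^{\pm1}a^L$ is $L+1$ such steps from $a^L$. Each of $a^{\pm L}$ leads to $b^La^{\pm L}$ in $L$ steps. Finally, for $-L\le k<L$, the identity
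\[
b^La^{k+1}=z^{-L}a\,(b^La^k)
\]
leads from $b^La^k$ to $b^La^{k+1}$ in $L+1$ steps, all with $\rho\ge L$ and word length at most $3L+1$. These paths connect $a^{-L}$ with $a^L$, and \eqref{const} follows.

\smallskip\noindent\textbf{Step 2}. \emph{Definition of $u$.}

For $n\ne0$, take $w=w(n)$ from Lemma~\ref{Lray} and put
\[
U(n)=\sum_{k=0}^{L-1}\bar w^{-k}\,\hat c_w(w^k\cdot n).
\]
Since $L^{Nr}\le C_rt$, that lemma gives
\begin{equation}\label{Ubound}
|U(n)|\le C_r\,C^LL^{Nr}|n|^{-r}\e_r\le C_rt^{p}|n|^{-r}\e_r,
\end{equation}
with $p$ independent of $r$. Define $u$ by
\[
\hat u(0)=(I-\bar a^{-1})^{-1}\hat c_a(0),\qquad
\hat u(n)=\begin{cases}U(n),&0<|n|\le t,\\0,&|n|>t.\end{cases}
\]
It is real because $w(-n)=w(n)$. Summing \eqref{Ubound} over at most $Ct^N$ frequencies proves \eqref{u1} for any $\sigma\geq p+N$.

By \eqref{Ubound} again, $\hat u(n)\approx U(n)$ for all $n\ne0$. Summing \eqref{edge} with $(\gamma,\gamma')=(w,w^k)$ over $0\le k<L$ gives $U(n)\approx\hat c_{w^L}(n)$. So by \eqref{const},
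\begin{equation}\label{uc}
\hat u(n)\approx\hat c_{a^L}(n)\qquad(0<|n|\le\Lambda^2t).
\end{equation}

\smallskip\noindent\textbf{Step 3}. \emph{Estimate of the error.}

Put $d_\gamma=c_\gamma+\gamma^*u-u$, and let $s\in S$. If $0<|n|\le\Lambda t$, then \eqref{uc} applies to both $n$ and $s\cdot n$. With \eqref{edge} and \eqref{const} it gives
\[
\hat d_s(n)\approx\hat c_s(n)+\bar s^{-1}\hat c_{a^L}(s\cdot n)-\hat c_{a^L}(n)
\approx\hat c_{a^Ls}(n)-\hat c_{a^L}(n)\approx0.
\]

If $|n|>\Lambda t$, then $\hat d_s(n)=\hat c_s(n)$. For $r>N$, these modes contribute at most $C_rt^{N-r}\e_r$ in total.

It remains to treat the means $m_\gamma=\hat d_\gamma(0)=\hat c_\gamma(0)+(\bar\gamma^{-1}-I)\hat u(0)$. We have $m_a=0$, and \eqref{edge} gives $m_{\gamma\gamma'}\approx m_{\gamma'}+\bar\gamma'^{-1}m_\gamma$ for $|\gamma|,|\gamma'|\le2$. The relation $az=za$ yields $m_z\approx\bar a^{-1}m_z$. Since $1$ is not an eigenvalue of $\bar a$, we get $m_z\approx0$, and so $m_{az}\approx0$. The relation $ab=b(az)$ now yields $m_b\approx(\bar a\bar z)^{-1}m_b$. As $az=b^{-1}ab$ is conjugate to $a$, we get $m_b\approx0$. Finally, $ss^{-1}=1$ yields $m_{s^{-1}}\approx-\bar sm_s$. Thus $m_s\approx0$ for all $s\in S$.

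There are at most $Ct^N$ frequencies with $|n|\le\Lambda t$. Summing over all $n$ proves \eqref{u2}, with $\sigma$ independent of $r$.
\end{proof}

\subsection{Convergence of the iteration}

We use three standard inequalities for smooth periodic maps (see \cite[Appendix A]{Ho} and \cite[Section II.2]{Ha}). Here $r\ge1$.
\begin{enumerate}
\item[(i)] $\norm v_k\le C_r\norm v_0^{1-k/r}\norm v_r^{k/r}$ for $0\le k\le r$.
\item[(ii)] If $Q\in GL(N,\ZZ)$ and $\norm Q,\norm{v'}_1\le C$, then $\norm{v\circ(Q+v')}_r\le C_r(\norm v_r+\norm v_1\norm{v'}_r)$.
\item[(iii)] If $\norm u_1\le1/2$, then $\id+u$ is a diffeomorphism and $\norm{(\id+u)^{-1}-\id}_r\le C_r\norm u_r$.
\end{enumerate}

Take $u$ from Proposition~\ref{Pmain} and suppose that $\norm u_1\le1/2$. Put $\Phi=\id+u$. The action $F'_\gamma=\Phi\circ F_\gamma\circ\Phi^{-1}$ is again of the form \eqref{form}, with
\[
c'_s\circ\Phi=c_s+\bar s^{-1}u\circ F_s-u.
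\]
The right side differs from $c_s+s^*u-u$ by at most $C\norm u_1\e_0$ in $C^0$. Also, (ii) and (iii) give $\norm{c'_s}_r\le C_r(\e_r+\norm u_r)$. Hence \eqref{u1} and \eqref{u2} yield
\begin{equation}\label{step}
\e_0'\le C_rt^\sigma(\e_0\e_1+t^{-r}\e_r)\quad(r>N),\qquad
\e_r'\le C_rt^\sigma\e_r\quad(r\ge1).
\end{equation}

\begin{proof}[Proof of Theorem E]
Put $l=30\sigma$. Let $\delta\in(0,1/2)$ be small, depending only on $\alpha$, and suppose that $\e_l\le\delta$. Set
\[
\delta_j=\delta^{(3/2)^j},\qquad t_j=\delta_j^{-1/(10\sigma)}\geq2.
\]
Starting from $F^{(0)}=F$, apply the step above with $t=t_j$ to obtain $u_j$ and $F^{(j+1)}$ from $F^{(j)}$. We show by induction that this is possible and that
\begin{equation}\label{ind}
\e_0^{(j)}\le\delta_j,\qquad\e_l^{(j)}\le\delta_j^{-1}.
\end{equation}
This holds for $j=0$. If it holds for $j$, then (i) gives $\e_1^{(j)}\le C\delta_j^{9/10}\le1$, and \eqref{u1} gives $\norm{u_j}_1\le C\delta_j^{4/5}\le1/2$. So the step can be made, and \eqref{step} with $r=l$ gives
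\[
\e_0^{(j+1)}\le C\delta_j^{-1/10}\bigl(\delta_j^{19/10}+\delta_j^{2}\bigr)\le\delta_{j+1},\qquad
\e_l^{(j+1)}\le C\delta_j^{-11/10}\le\delta_{j+1}^{-1}.
\]
This proves \eqref{ind}.

For any $r\ge1$, \eqref{step} gives
\[
\delta_{j+1}\e_r^{(j+1)}\le C_r\delta_j^{2/5}\cdot\delta_j\e_r^{(j)}.
\]
The factor $C_r\delta_j^{2/5}$ tends to zero, so $\e_r^{(j)}\le C_r\delta_j^{-1}\e_r$ for all $j$. Interpolating between the orders $0$ and $4r$, and then using \eqref{u1}, we obtain
\[
\e_r^{(j)}\le C_r\delta_j^{1/2}\e_{4r}^{1/4},\qquad
\sum_j\norm{u_j}_r\le C_r\e_{4r}^{1/4}.
\]

Define $T_0=\id$ and $T_{j+1}=(\id+u_j)\circ T_j$. The chain rule gives
\[
1+\norm{T_j-\id}_1\le\prod_i(1+\norm{u_i}_1)\le3/2
\]
for small $\delta$. So (ii) applies and gives
\[
\norm{T_{j+1}-T_j}_r\le C_r\norm{u_j}_r\bigl(1+\norm{T_j-\id}_r\bigr).
\]
Consequently $T_j$ converges in every $C^r$ to a map $T$ with
\[
\norm{T-\id}_1\le1/2,\qquad\norm{T-\id}_r\le\exp\bigl(C_r\e_{4r}^{1/4}\bigr)-1.
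\]
Thus $T$ descends to a $C^\infty$ diffeomorphism of $\TT^N$, and it is as close to the identity as claimed. Letting $j\to\infty$ in $T_j\circ F_s=F_s^{(j)}\circ T_j$ gives $T\circ F_s=\bar s\circ T$ for all $s\in S$. Hence $T$ conjugates $\widetilde\alpha$ to $\alpha$.
\end{proof}

\end{document}
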